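# Mean-field scaling and the critical point of the contact process on Watts–Strogatz networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the contact process on Watts–Strogatz networks has mean-field exponents for every rewiring probability $p>0$. We prove this on the quenched network for every $p\in(0,1]$ and every fixed mean degree $K\ge K_0(p)$. The critical window has width $N^{-1/2}$. Inside it, the quasistationary density and lifetime have orders $N^{-1/2}$ and $N^{1/2}$. At distance $\varepsilon$ above it, the density has order $\varepsilon$ and the lifetime is exponential in $N\varepsilon^2$. We also find the critical point exactly to order $1/K$. Loops of every length contribute, and the clustered pair approximation is incorrect at this order for every $p<1$.

## 1. Introduction

The Watts–Strogatz (WS) network [1] is a ring lattice of degree $K$ in which a fraction $p$ of the edges is rewired. It has short paths, and for $p<1$ it keeps many triangles. For large $K$ its clustering coefficient is close to $\frac34(1-p)^3$ [2].

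The contact process (CP) is the basic model of a transition into an absorbing state. On a network of $N$ vertices with a narrow degree distribution, heterogeneous mean-field (HMF) theory predicts a critical density of order $N^{-1/2}$ and a lifetime of order $N^{1/2}$ [3,4]. Ferreira and Ferreira [5] observed these exponents in simulations on WS networks with $K=6$, and concluded that they hold for all $p>0$. They also proposed the critical point $K/(K-1-c/2)$, where $c$ is the clustering coefficient, and found it inaccurate for small $p$.

Rigorous work has addressed related graphs. Durrett and Jung [6] established two phase transitions for a discrete-time CP on a small world with one shortcut per vertex. The threshold is identified on random regular graphs [7,8], and its leading order is known on random graphs of large mean degree [9]. On infinite homogeneous graphs, mean-field exponents follow from the triangle condition [10,11]. For long-range lattices in dimension at least three, the first correction to the critical point is a sum over random-walk loops [12,13]. We know of no earlier proof of critical exponents on the WS network.

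Here we prove the HMF exponents on the original rewired network, and determine how the critical point depends on $p$. The main obstacle is that for $p<1$ the network is not an expander. It contains arcs of length of order $\log N$ that rewiring has not touched, and the linearized dynamics grows inside them for every creation rate above 1. We show that particles which do not soon reach a shortcut collide often enough to cancel this growth.

Section 2 defines the model. Section 3 recalls the mean-field approximation and states its first correction. Section 4 contains the theorem and its proof, and Section 5 discusses its scope. Two appendices treat pair correlations and the network estimates.

## 2. The model

Let $K$ be even. Join each of $N$ vertices on a ring to its $K$ nearest neighbours. Visit the $K/2$ clockwise edges of each vertex in turn. With probability $p$, move the far end of the edge to a uniformly chosen vertex that creates no loop or double edge. Moved edges are called *shortcuts*. Every degree $k_x$ is at least $K/2$, so
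$$P(x,y):=\mathbf 1\{x\sim y\}/k_x\le 2/K. \tag{1}$$

Particles die at rate 1, and a particle at $x$ occupies an empty vertex $y$ at rate $\lambda P(x,y)$. Let $\xi_t^A$ be the occupied set started from $A$, and let $V$ be the vertex set. We use the graphical construction by Poisson death marks and arrows. We also use the Mecke formula, Russo's formula, and the Harris and Poincaré inequalities for Poisson processes [14].

Let $\theta=-\lim_t t^{-1}\log\mathbb P(\xi^V_t\ne\emptyset)$. Let $\nu$ be a quasistationary (QS) distribution with decay rate $\theta$, which exists by the Perron–Frobenius theorem. The observables are
$$\bar\rho=\frac{\nu(|\xi|)}N,\qquad \tau=\frac1\theta=\frac1{\nu(|\xi|=1)},\qquad \rho(t)=\frac{\mathbb E|\xi^V_t|}N .$$
The first two are those measured in [5].

Throughout, $p$ is fixed, then $K$ is fixed and large, and then $N\to\infty$. "With high probability" (whp) refers to the network. The symbol $o(1)$ denotes a quantity bounded whp by a function of $K$ that vanishes as $K\to\infty$. Constants $C,c$ depend only on $p$ and on parameters chosen before $K$. Constants $C_K,c_K$, and those implicit in $\asymp$, may also depend on $K$, but never on $N$.

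## 3. Mean-field approximation for the CP on networks

HMF theory gives $\dot\rho=(\lambda-1)\rho-\lambda\rho^2\langle k^2\rangle/\langle k\rangle^2$ near the transition, and hence $\lambda_c=1$. To go further we need some notation.

Put $w(x)=k_x/K\ge\frac12$ and $\pi=w/N$. Norms, inner products, variances and adjoints refer to the probability measure $\pi$. Unlabelled norms are $L^2$ norms. The kernel $P$ is self-adjoint, with Dirichlet form
$$\mathcal E(f)=\langle f,(I-P)f\rangle=\frac1{KN}\sum_{\text{edges }xy}(f(x)-f(y))^2 .$$
Define
$$M_t(x,y)=\mathbb P(y\in\xi^x_t),\qquad a_t=M_t1,\qquad b_t=M_t^*1,$$
$$m_t=\|a_t\|_1=\|b_t\|_1,\qquad \hat m_t=\max_{u\le t}m_u .$$
With $Q_t=e^{\lambda t(P-I)}$, additivity and comparison with branching random walk give, entrywise,
$$M_{t+u}\le M_tM_u,\qquad M_t\le \bar M_t:=e^{(\lambda-1)t}Q_t. \tag{2}$$

Let $u_n=\pi^{-1}\int_{\mathbb R}(\sin t/t)^n\,dt$, where in this formula alone $\pi$ is the number. This is the density at 0 of a sum of $n$ independent uniform variables on $[-\frac12,\frac12]$. Set
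$$\mathcal L(p)=1+\sum_{n\ge3}u_n(1-p)^n=1+\tfrac34(1-p)^3+\tfrac23(1-p)^4+\cdots \tag{3}$$
and $\Theta=\mathcal L(p)+1$. Unless stated otherwise, $1\le\lambda\le1+\Theta/K$.

Collisions between the descendants of a parent at $x$ and those of its child, at time $v$ after the birth, are described by
$$W_v(x)=\lambda^2\sum_z\Big[(P\bar M_v)(x,z)^2+(P^2\bar M_v)(x,z)\,\bar M_v(x,z)\Big].$$
By (1), $W_v\le4\lambda^2e^{2(\lambda-1)v}/K$.

**Lemma 1.** For all $t$,
$$\partial_ta_t\ge(\lambda-1)a_t-\int_0^tM_{t-v}W_v\,dv. \tag{4}$$
For fixed $t$, uniformly over vertices and networks,
$$e^{-(\lambda-1)t}a_t=1-\int_0^t\!\!\int_0^uQ_{u-v}W_v\,dv\,du+O_t(K^{-2}). \tag{5}$$

Let $\ell(x)$ be the fraction of the edges at $x$ that are shortcuts.

**Lemma 2.** Fix $\eta>0$. For large $K$, the following hold whp, uniformly in $\lambda$.

- **(a)** $\|w\|_8\le C$, $\ \pi(\ell<p/2)\le e^{-cK}$, and $N^{-1}\sum_x|w(x)-1|=o(1)$.
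- **(b)** $\pi(\ell f^2)\le4\mathcal E(f)+\eta\|f\|^2+C_\eta\|f\|_1^2$ for all $f\ge0$.
- **(c)** $\mathcal E(f)\ge p\operatorname{Var}f-\eta\|f\|_\infty^2$ for all $f$.
- **(d)** $\int_0^{K\log^2K}\|KW_v-\omega(v)\|\,dv=o(1)$, where $\omega\ge0$ depends only on $p$ and $\int_0^\infty\omega=\mathcal L(p)$.

The proofs are in Appendices A and B. From now on we fix a network with these properties.

## 4. Results

**Theorem.** For every $p\in(0,1]$ there is $K_0(p)$ such that the following holds for each even $K\ge K_0(p)$. There is a network-dependent value $\lambda_N$ which converges in probability to a constant $\lambda_c$, and
$$\lambda_c=1+\frac{\mathcal L(p)+o(1)}K\qquad(K\to\infty). \tag{6}$$
For every sufficiently large constant $b$, the following hold whp, simultaneously for all $\lambda=\lambda_N+\varepsilon$ with $|\varepsilon|\le1/(2K)$.

1. If $|\varepsilon|\le bN^{-1/2}$, then $\bar\rho\asymp N^{-1/2}$ and $\tau\asymp N^{1/2}$.
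2. If $\varepsilon\ge bN^{-1/2}$, then $\bar\rho\asymp\varepsilon$ and $\log(\varepsilon\tau)\asymp N\varepsilon^2$.
3. If $\varepsilon\le-bN^{-1/2}$, then $\tau\asymp1/|\varepsilon|$.
4. If $\varepsilon=0$, then $\rho(t)\asymp1/t$ for $1\le t\le N^{1/2}$.

The implicit constants may depend on $b$.

As for percolation on finite graphs [15], we centre the window by an intrinsic criterion. Put
$$R=K^2,\qquad T(\lambda)=\inf\{t:m_t(\lambda)=R\},\qquad \lambda_N=\min\{\lambda:T(\lambda)\le\sqrt N\}.$$
By continuity, $\hat m_{\sqrt N}(\lambda_N)=R$.

### 4.1 Collisions compensate for the missing spectral gap

**Proposition 3.** Let $\gamma=4\Theta/K$. There is $s=s(p)$ such that, for all $\lambda\le1+\Theta/K$, $q\in\{2,3,4\}$ and $f\ge0$,
$$\|M_sf\|_q^q\le e^{-\gamma s}\|f\|_q^q+C\gamma\|f\|_1^q. \tag{7}$$
The same holds for $M_s^*$.

*Proof.* By monotonicity we may assume $\lambda\ge1$. Choose an integer $s$ with $(\log s-1)/64>64\Theta$. Put $\kappa=16\gamma s$ and $\tilde M=e^{-(\lambda-1)s}M_s\le Q_s$. Let $(X_j)$ be the discrete walk with kernel $P$, and let $n=17s$. Let $B$ be the set of starting points from which the walk uses a shortcut within $n$ steps with probability at least $1/4$.

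*Outside $B$, collisions are frequent.* Let $x\notin B$ and $u+v\le s$. From $x$, take a Poisson$(\lambda u)$ number of steps, then one step, then a Poisson$(\lambda v)$ number of steps. By Markov's inequality, with probability at least $1/2$ these two numbers are at most $16u$ and $16v$ and no shortcut is used. In that case the last two stages end in an arc of at most $K(16v+1)+1$ vertices centred at their starting point. The Cauchy–Schwarz and Jensen inequalities therefore give
$$Q_uW_v(x)\ge\frac1{64K(1+v)} .$$
Since $\int_0^s\log(1+u)\,du\ge s(\log s-1)$, (5) gives $\tilde M1\le1-\kappa$ outside $B$.

By Cauchy–Schwarz, $(\tilde Mf)^2\le(\tilde M1)\,Q_s(f^2)$. Hence
$$\|\tilde Mf\|^2\le(1-\kappa)\|f\|^2+\kappa\,\pi\big(\mathbf 1_BQ_s(f^2)\big). \tag{8}$$

*Inside $B$, shortcuts spread the mass.* For the stationary walk, $\mathbb E(f(X_j)-f(X_0))^2\le2j^2\mathcal E(f)$. Therefore
$$\pi(\mathbf 1_Bf^2)\le4\sum_{j<n}\mathbb E[f(X_0)^2\ell(X_j)]\le8n\,\pi(\ell f^2)+C\mathcal E(f).$$
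The same increment bound gives $\pi(\mathbf 1_BQ_s(f^2))\le2\pi(\mathbf 1_Bf^2)+C\mathcal E(f)$. By Lemma 2(b) with $\eta=1/(64n)$,
$$\pi\big(\mathbf 1_BQ_s(f^2)\big)\le C\mathcal E(f)+\tfrac14\|f\|^2+C\|f\|_1^2. \tag{9}$$

*Combining the two.* The spectral theorem gives $\|\tilde Mf\|^2\le\|Q_sf\|^2\le\|f\|^2-\mathcal E(f)/4$. Use this when $\mathcal E(f)\ge2\kappa\|f\|^2$. Otherwise use (8) and (9), noting that $\kappa\to0$ as $K\to\infty$. In both cases
$$\|\tilde Mf\|^2\le(1-\kappa/2)\|f\|^2+C\kappa\|f\|_1^2 .$$
For $g=\tilde M^*f$ we have $\|g\|^2\le\frac12\|f\|^2+\frac12\|\tilde Mg\|^2$, and $\tilde M^*$ contracts $L^1$ and $L^2$. So the last display also holds for $\tilde M^*$, with $\kappa/4$ in place of $\kappa/2$.

Both kernels are substochastic, so $(\tilde Mf)^{q/2}\le\tilde M(f^{q/2})$, and likewise for the adjoint. Hölder's and Young's inequalities give $C\|f\|_{q/2}^q\le\frac18\|f\|_q^q+C'\|f\|_1^q$. Thus
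$$\|\tilde Mf\|_q^q\le(1-\kappa/8)\|f\|_q^q+C'\kappa\|f\|_1^q .$$
Finally, $q(\lambda-1)s\le\kappa/16=\gamma s$, which gives (7). ∎

Iterating (7) with (2) gives, for $M$ and for $M^*$,
$$\|M_tf\|_q^q\le2e^{-\gamma t}\|f\|_q^q+C\gamma\sum_{1\le j\le t/s}e^{-\gamma js}\|M_{t-js}f\|_1^q. \tag{10}$$
Take $f=1$, and then use $\|M_uf\|_1=\langle b_u,f\rangle$. We obtain a constant $C_0$, independent of $K$, such that
$$\|a_t\|_4,\ \|b_t\|_4,\ \|M_t\|_{2\to2}\ \le\ C_0\hat m_t. \tag{11}$$

### 4.2 The critical point

**Proposition 4.** Fix $\eta\in(0,1)$ and let $K$ be large. Then $T(\lambda)=\infty$ for $\lambda=1+(\mathcal L-\eta)/K$, and $T(\lambda)\le K\log^2K$ for $\lambda=1+(\mathcal L+\eta)/K$.

*Proof.* For the first value, fix $r$ with $\int_0^r\int_0^u\omega(v)\,dv\,du\ge(\mathcal L-\eta/2)r$. By (5) and Lemma 2(d),
$$a_r\le1-\frac{\eta r}{2K}+h,\qquad\|h\|=\frac{o(1)}K .$$
Suppose $t=T(\lambda)<\infty$. Then $t\ge r$ by (2), and (11) gives
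$$R=m_t\le\langle b_{t-r},a_r\rangle\le R\Big(1-\frac{\eta r}{2K}+\frac{o(1)}K\Big)<R,$$
a contradiction.

For the second value, (4), (11) and Lemma 2(d) give, for $t\le K\log^2K$,
$$\dot m_t\ge(\lambda-1)m_t-\int_0^t\langle b_{t-v},W_v\rangle\,dv\ge\frac{(\mathcal L+\eta)m_t-(\mathcal L+o(1))\hat m_t}K .$$
Thus $\dot m_t\ge\eta m_t/(2K)$ whenever $m_t=\hat m_t$. It follows that $m$ increases and $m_t\ge e^{\eta t/(2K)}$, which reaches $K^2$ before time $K\log^2K$. ∎

Hence $\lambda_N=1+(\mathcal L+o(1))/K$, and all the rates in the theorem lie in $[1,1+\Theta/K]$.

### 4.3 Decay at and below the transition

**Lemma 5.** For each $\eta>0$ there is $D=D(\eta,p,K)\ge2$ with the following property. If $t\ge3D$ and $\hat m_t(\lambda)\le R$, then $\|M_t\|_{2\to2}\le\eta$ at creation rate $\lambda-D/t$.

*Proof.* For $0\le z\le1/12$, consider the process with death rate $e^z$ and creation rate $\lambda e^{-z}$. It is dominated by the original process, so its kernels are bounded by $C_0R$ in the norms of (11). Put
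$$\mu(z)=\sum_{x,y}\pi(x)\,\mathbb P_z\big((x,0)\to(y,t/2)\big).$$
By Russo's formula, $-\mu'(z)$ is the correspondingly weighted sum of the total influences of these events.

Fix a time slab $[j,j+1]$ and condition on the marks outside it. Let $A$ be the set reached from $x$ at time $j$. Let $A'$ be the set at time $j+1$ from which $y$ is reached. Let $\varphi$ be the conditional probability that $A$ connects to $A'$ across the slab. By the Poincaré inequality, the influence of the slab is at least $\mathbb E[\varphi(1-\varphi)]$.

A particle may die before giving birth, so all entries of $M_1$ are at most $1-c$. Harris's inequality then gives
$$1-\varphi\ge e^{-CY},\qquad Y=\sum_{v\in A,\ v'\in A'}M_1(v,v').$$
Moreover,
$$\sum_{x,y}\pi(x)\mathbb E\varphi=\mu,\qquad\sum_{x,y}\pi(x)\mathbb EY=\langle b_j,M_1a_{t/2-j-1}\rangle\le C_K .$$
Apply Jensen's inequality to the measure weighted by $\varphi/\mu$, and sum over the slabs. This gives
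$$-\mu'(z)\ge\frac t4\,\mu\,e^{-C_K/\mu}.$$
Since $\mu(0)\le R$, for any $\eta_1>0$ we have $\mu(D/(4t))\le\eta_1$ once $D$ is large.

Rescale time, with $z=D/(4t)$. At creation rate $\lambda-D/t\le\lambda e^{-2z}$, we get $m_{t'}\le\eta_1$ for $t'=e^zt/2\le2t/3$. For $v\in[2t/3,t]$, (2), (11) and interpolation then give
$$\|b_v\|\le C_0R\,\|b_{t'}\|_1^{1/3}\|b_{t'}\|_4^{2/3}\le C_K\eta_1^{1/3}.$$
Splitting the sum in (10) at $js=t/3$ yields $\|M_t\|_{2\to2}^2\le C_K(e^{-\gamma t/3}+\eta_1^{2/3})$. Choose $\eta_1$ small and then $D$ large. ∎

Put $\sigma_t(x)=\mathbb P(\xi_t^x\ne\emptyset)$ and $d_t(y)=\mathbb P(y\in\xi_t^V)$. The latter is the survival probability of the dual process started from $y$.

**Lemma 6.** At $\lambda_N$, we have $\|\sigma_t\|+\|d_t/w\|\le C_K/t$ for $t\le\sqrt N$.

*Proof.* We use the relative entropy method of Dewan and Muirhead [16] and Hutchcroft [17]. The squared Hellinger distance is at most the relative entropy $H$, so $\mathbb P(E)\le2\mathbb P'(E)+2H(\mathbb P|\mathbb P')$ for every event $E$.

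Take $D$ from Lemma 5 with $\eta=1/8$, and let $3D\le t\le\sqrt N/2$. Primes refer to the rate $\lambda_N-D/t$. The relative entropy of the two processes up to time $2t$ is at most $C(D/t)^2$ times the expected integrated birth rate. Also $\sigma'_{2t}\le M_t'\sigma_t$. Therefore
$$\sigma_{2t}\le2M'_t\sigma_t+C(D/t)^2\int_0^{2t}a_u\,du .$$
A dual particle at $x$ gives birth at rate at most $2\lambda w(x)$. The same argument gives
$$d_{2t}/w\le2(M'_t)^*(d_t/w)+C(D/t)^2\int_0^{2t}b_u\,du .$$
By (11), each of the two norms satisfies $F(2t)\le F(t)/4+C_K/t$. Both are at most 2 at all times, so induction over dyadic scales proves the claim. ∎

We also need to compare nearby rates. After a time change, lowering the creation rate from $\lambda+\varepsilon$ to $\lambda\ge1$ amounts to adding death marks. A given path of original duration $t$ avoids them with probability $e^{-\varepsilon t/\lambda}$, and the new horizon exceeds $t$. Hence, for $\varepsilon\ge0$,
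$$\sigma_t^{\lambda+\varepsilon}\le e^{\varepsilon t}\sigma_t^\lambda,\qquad d_t^{\lambda+\varepsilon}\le e^{\varepsilon t}d_t^\lambda,\qquad\theta(\lambda)\le\theta(\lambda+\varepsilon)+\varepsilon. \tag{12}$$

### 4.4 Persistence above the transition

**Proposition 7.** There is $c_K>0$ such that, if $t=T(\lambda)\le c_K\sqrt N$, then
$$\tau\ge\frac t4\exp(c_KN/t^2).$$

*Proof.* We construct a set $U$ on which a population of order $N/t$ renews itself in time $t$.

**Step 1: the set $U$.** By Lemma 2(c), $\operatorname{Var}(Q_rg)\le e^{-2pr}+\eta/p$ whenever $|g|\le1$. By duality,
$$\|Q_rf-\pi(f)\|_1\le(e^{-2pr}+\eta/p)^{1/2}\|f\| .$$
We have $a_t\le e^{(\lambda-1)r}Q_ra_{t-r}$, with $\pi(a_{t-r})\le R$ and $\|a_{t-r}\|\le C_0R$. So $\pi((a_t/R-1)_+)$ is arbitrarily small if $r$ is large, $\eta$ is small and then $K$ is large. Since $\pi(a_t)=R$, the negative part has the same mean. Thus, for any fixed $\delta>0$, we have $\pi(a_t<R/2)\le\delta/2$ for large $K$.

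Put $G_u=M_u(w^2a_{t-u}^2)$. By (2), (11), Lemma 2(a) and Hölder's inequality,
$$\pi(G_u)\le C\min(e^{\gamma u/4}R^2,\ R^3).$$
The martingale $\mathbb E[\,|\xi_t^x|\mid\xi_u^x]$ jumps by at most $a_{t-u}(y)$ when $y$ changes state. Hence
$$\operatorname{Var}|\xi_t^x|\le\int_0^tM_u\big(a_{t-u}^2+\lambda P(a_{t-u}^2)\big)(x)\,du,$$
and the $\pi$-average of the right side is at most $CR^3t$.

By Markov's inequality, every $x$ outside a set $S_0$ with $\pi(S_0)\le\delta$ satisfies
$$a_t(x)\ge R/2,\qquad\int_0^te^{-\gamma u/2}G_u(x)\,du\le CKR^2,$$
$$\int_0^t\big(G_u(x)+a_u(x)^3\big)du+\mathbb E|\xi_t^x|^2\le C_Kt. \tag{13}$$

Define an increasing sequence by $S_{j+1}=S_0\cup\{M_t\mathbf 1_{S_j}>R/4\}$. If $\pi(S_j)\le2\delta$, then (10) and (11) give $\|M_t\mathbf 1_{S_j}\|^2\le4\delta+CR^2\delta^{3/2}$, with $C$ independent of $\delta$. Hence
$$\pi(S_{j+1})\le\delta+64\delta/R^2+16C\delta^{3/2}\le2\delta,$$
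provided $\delta=\delta(p)$ is small. Let $U=V\setminus\bigcup_jS_j$. Then $\pi(U)\ge1-2\delta$, so $|U|\ge cN$ by Lemma 2(a). On $U$, (13) holds and
$$M_t\mathbf 1_U\ge R/4. \tag{14}$$

**Step 2: the overlap of clusters.** Let $A\subset U$ have size $n=\lfloor\delta_KN/t\rfloor$, where $\delta_K$ is small. Put $f_u(z)=\sum_{x\in A}M_u(x,z)$ and
$$\mathcal B=\int_0^t\sum_zf_u(z)\,(f_uP)(z)\,a_{t-u}(z)\,du .$$
With $F_u=M_u^*(\mathbf 1_A/w)$, we have $f_u=wF_u$ and $f_uP=wPF_u$. By Cauchy–Schwarz and Hölder, the integrand is at most
$$\Big(\sum_{x\in A}G_u(x)\Big)^{1/2}\big(N\|F_u\|_3^3\big)^{1/2}.$$
Now $N\|F_u\|_1=\sum_{x\in A}a_u(x)$. So (10) and (13) give
$$N\|F_u\|_3^3\le8ne^{-\gamma u}+r_u,\qquad\int_0^tr_u\,du\le C_Kn^3t/N^2 .$$
Applying Cauchy–Schwarz in time to each of the two terms, and using (13) again, we find
$$\mathcal B\le CKRn+C_Kn^2t/N\le C_1KRn \tag{15}$$
for small $\delta_K$. Here $C_1$ depends only on $p$.

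**Step 3: exploration.** We reveal clusters from points of $A$ one at a time. Each uses only paths that avoid the space-time set $\Gamma$ occupied by the earlier ones. Revealing a cluster exposes only the death marks on it and the arrows leaving it. The marks outside $\Gamma$ therefore remain Poisson. Given the past, the next cluster $\zeta^x$ can be coupled inside a free copy $\xi^x$.

Call $(z,u)$, with $u>0$, an *entry* if $z\in\Gamma_u\setminus\Gamma_{u-}$. A path first meets $\Gamma$ either at an entry or through an arrow into $\Gamma$. The Markov property and the Mecke formula give $\mathbb E|\xi_t^x\setminus\zeta_t^x|\le L_x(\Gamma)$, where
$$L_x(\Gamma)=\sum_{\text{entries }(z,u)}M_u(x,z)a_{t-u}(z)+\lambda\int_0^t\sum_{z\in\Gamma_u}(M_uP)(x,z)a_{t-u}(z)\,du .$$
Define $\operatorname{cost}(\Gamma)=\sum_{x\in A}L_x(\Gamma)$. The cost of a union of clusters is at most the sum of their costs.

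Arrows from $\xi^x$ arrive at $z$ with mean intensity $\lambda(M_uP)(x,z)$. So the conditional mean cost of $\zeta^x$ is at most
$$\chi(x)=\lambda\int_0^t\sum_z\big[(M_uP)(x,z)f_u(z)+M_u(x,z)(f_uP)(z)\big]a_{t-u}(z)\,du .$$
Since $\sum_{x\in A}\chi(x)=2\lambda\mathcal B$, at least $n/2$ points of $A$ have $\chi(x)\le\bar\chi:=8C_1KR$. Call these points eligible.

We perform $J=\lceil16n/R\rceil$ explorations. For large $N$, $J\le32n/R\le n/4$. As long as $\operatorname{cost}(\Gamma)\le Rn/64$, some unexplored eligible point has $L_x(\Gamma)\le R/16$, and we explore from it. We kill its cluster as soon as its cost would exceed a cap $\Lambda$, without performing any birth that would exceed the cap. This happens with probability at most $\bar\chi/\Lambda$.

Let $X_j\le\Lambda$ be the cost of the $j$th cluster, and let $Y_j$ be its number of particles in $U$ at time $t$. Take $\Lambda$ to be a sufficiently large $K$-dependent multiple of $t$. By (13), (14) and Cauchy–Schwarz, conditionally on the past,
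$$\mathbb EY_j\ge\frac R4-\frac R{16}-\Big(\frac{C_Kt\bar\chi}\Lambda\Big)^{1/2}\ge\frac R8,\qquad\mathbb EY_j^2\le C_Kt,\qquad\mathbb EX_j\le\bar\chi .$$
If the total cost ever exceeds $Rn/64$, set all later $X_j=0$ and $Y_j=R/8$.

The Chernoff bound applies to the $X_j$, and the inequality $e^{-y}\le1-y+y^2/2$ applies to the $Y_j$. Together they give
$$\mathbb P\Big(\sum_jX_j>2\bar\chi J\Big)+\mathbb P\Big(\sum_jY_j<\frac{RJ}{16}\Big)\le2e^{-c_Kn/t}.$$
Since $R=K^2$, we have $2\bar\chi J\le512C_1Kn\le Rn/64$ for large $K$. Outside the two exceptional events, all $J$ explorations are therefore carried out. They produce disjoint subsets of $\xi_t^A\cap U$ of total size at least $n$.

Iterating gives $e^{-\theta t}\ge1-2\exp(-c_KN/t^2)$. This proves the proposition when $t/\sqrt N$ is small enough. ∎

### 4.5 Proof of the theorem

Fix $D$ from Lemma 5 with $\eta<\min(1/2,1/C_0)$. We first show that
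$$T(\lambda_N+\varepsilon)\le3D/\varepsilon\qquad\text{whenever }\lambda_N<\lambda_N+\varepsilon\le1+\Theta/K. \tag{16}$$
Let $t=T(\lambda_N+\varepsilon)$ and $t_*=T(\lambda_N)$, so that $t\le t_*$. If (16) failed, Lemma 5 and monotonicity would give $\|M_t\|_{2\to2}\le\eta$ at $\lambda_N$. At that rate we would then have
$$R=m_{t_*}\le\langle1,M_ta_{t_*-t}\rangle\le\eta C_0R<R,$$
which is impossible.

The bound in Proposition 7 decreases in $t$ while $t/\sqrt N$ is small. With (16), it follows for large $b$ that
$$\tau\ge\varepsilon^{-1}\exp(c_KN\varepsilon^2)\qquad(\varepsilon\ge b/\sqrt N). \tag{17}$$
By (12) and monotonicity, $\tau\ge c_K\sqrt N$ throughout the window.

**QS inequalities.** Put $g(x)=\nu(x\in\xi)/w(x)$, so that $\bar\rho=\|g\|_1$. Quasistationarity gives
$$g\le e^{\theta t}d_t/w,\qquad g\le e^{\theta s}M_s^*g. \tag{18}$$
In and above the window we have $\theta\le\gamma/4$. There, (7) and (18) imply $\|g\|\le C\bar\rho$.

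For $t\ge1$ we have $\sigma_t\le1-c$, so Harris's inequality gives $\mathbb P(\xi_t^A=\emptyset)\ge\exp(-C\sum_{x\in A}\sigma_t(x))$. Average this over $\nu$ and apply Jensen's inequality. Together with a union bound, this yields
$$\theta t\ge\exp(-CN\langle g,\sigma_t\rangle),\qquad e^{-\theta t}\le N\langle g,\sigma_t\rangle. \tag{19}$$

Let $t_\varepsilon=\min(\sqrt N,1/\varepsilon_+)$. By Lemma 6 and (12), $\|\sigma_t\|+\|d_t/w\|\le C_K/t$ for $t\le t_\varepsilon$. Thus (18) gives
$$\bar\rho\le\|g\|\le C_K/\min(\tau,t_\varepsilon). \tag{20}$$
If $\tau\ge t_\varepsilon$, the first inequality in (19) now gives
$$\tau\le t_\varepsilon\exp(C_KN/t_\varepsilon^2). \tag{21}$$
If $\tau<t_\varepsilon$, this bound is trivial.

**Part 1.** Here $t_\varepsilon\asymp\sqrt N$. So (21) gives $\tau\asymp\sqrt N$, and (20) gives $\bar\rho\le C_K/\sqrt N$. The second inequality in (19), at time $t_\varepsilon$, gives $c_K\le C_K\sqrt N\,\bar\rho$.

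**Part 2.** Here $t_\varepsilon=1/\varepsilon$. The lifetime bounds are (17) and (21), and (20) gives $\bar\rho\le C_K\varepsilon$. By (17) and (19),
$$e^{-c_KN\varepsilon^2}\ge\theta/\varepsilon\ge e^{-C_KN\bar\rho\varepsilon},$$
so $\bar\rho\ge c_K\varepsilon$.

**Part 3.** By (12), $\theta\le\theta(\lambda_N)+|\varepsilon|\le C_K|\varepsilon|$. Next apply Lemma 5 at $\lambda_N$ with $t=3D/|\varepsilon|\le\sqrt N$. It gives $\|M_t\|_{2\to2}\le1/2$ at $\lambda$. Hence $\mathbb P(\xi_{jt}^V\ne\emptyset)\le2N2^{-j}$, and $\theta\ge c_K|\varepsilon|$.

**Part 4.** The upper bound is Lemma 6. For $t\ge2Kb$, take $\varepsilon=b/t$. By (12), (17), (18) and Part 2,
$$\rho(t)\ge e^{-2b}\,\bar\rho(\lambda_N+\varepsilon)\ge c_K/t .$$
Smaller times follow because $\rho(t)$ decreases.

**Convergence of $\lambda_N$.** The network converges locally in probability (Appendix B), and each cluster is dominated by a Yule process. So $m_t(\lambda)$ converges in probability, uniformly on bounded time intervals, to a deterministic continuous function $m_t^\infty(\lambda)$. Define
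$$\lambda_c=\inf\{\lambda:m_t^\infty(\lambda)\ge R\text{ for some }t\}.$$
Proposition 4 gives (6).

For $t>0$, the function $m_t^\infty$ is strictly increasing in $\lambda$. Indeed, with probability bounded below independently of the network, the initial particle survives and its only birth uses an added arrow and also survives. Thus $\lambda>\lambda_c$ implies $\lambda_N\le\lambda$ whp.

If $\lambda<\lambda_c$ and $\varepsilon>0$, then $T(\lambda)>3D/\varepsilon$ whp. By (16), $\lambda_N>\lambda-\varepsilon$ whp. Hence $\lambda_N\to\lambda_c$ in probability. ∎

## 5. Conclusions

For every $p>0$ and every large fixed $K$, the exponents reported in [5] hold on the quenched WS network: $\beta=1$ and $\hat\nu=\hat\alpha=1/2$. The theorem also gives the width of the window, the critical decay $1/t$, and the lifetime on both sides of the transition.

Formula (6) shows how clustering moves the critical point. With $c=\frac34(1-p)^3$, the approximation of [5] gives $K(\lambda_c-1)\to1+c/2$. The true limit is
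$$1+c+\tfrac23(1-p)^4+\cdots .$$
Triangles thus contribute twice as much as predicted, and the two limits agree only at $p=1$. Since $u_n\sim\sqrt{6/(\pi n)}$, we have $\mathcal L(p)\sim\sqrt{6/p}$ as $p\to0$. In highly clustered networks of large degree, the shift therefore comes mostly from long loops.

Three questions remain open. The proof needs $K$ large and does not reach the simulated value $K=6$. It does not identify the limiting moment ratios. Finally, the window is centred at the sample-dependent point $\lambda_N$, and we prove no rate for its convergence to $\lambda_c$.

## Appendix A. Pair correlations

We prove Lemma 1. Fix the initial vertex $x$. Put $\phi_t(y)=M_t(x,y)$ and $\Psi_t(y,z)=\mathbb P(y,z\in\xi_t^x)\mathbf 1\{y\ne z\}$. The generator gives
$$\partial_ta_t(x)=(\lambda-1)a_t(x)-I_t,\qquad I_t=\lambda\sum_{y,z}P(y,z)\Psi_t(y,z), \tag{22}$$
$$\partial_t\Psi=(\lambda P-I)^{\mathsf T}\Psi+\Psi(\lambda P-I)+S-\Delta ,$$
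where $S(y,z)=\lambda[\phi(y)P(y,z)+\phi(z)P(z,y)]$.

The error term $\Delta$ is nonnegative. For $y\ne z$,
$$\Delta(y,z)=\lambda[P(y,z)+P(z,y)]\Psi(y,z)+\lambda\sum_{v\ne y,z}[P(v,y)+P(v,z)]\,\mathbb P(v,y,z\in\xi_t^x).$$
On the diagonal, $\Delta(y,y)=2\lambda\sum_vP(v,y)\Psi(v,y)$.

By Duhamel's formula,
$$\Psi_t=\int_0^t\bar M_v^{\mathsf T}(S_{t-v}-\Delta_{t-v})\bar M_v\,dv .$$
The contribution of $S$ to $I_t$ is exactly $\int_0^t(M_{t-v}W_v)(x)\,dv$. Dropping $\Delta$ proves (4).

For bounded $t$, (1) and Yule domination show that $\Delta$ has total mass at most $CK^{-1}\mathbb E|\xi_t^x|^3=O_t(K^{-1})$. Using (1) again, its contribution to $I_t$ is $O_t(K^{-2})$.

Also $I_t=O_t(K^{-1})$, so (2) and (22) give $\sum_y|M_t(x,y)-Q_t(x,y)|=O_t(K^{-1})$. Since $W_v=O_t(K^{-1})$, replacing $M$ by $Q$ costs only $O_t(K^{-2})$. Integrating (22) proves (5). ∎

## Appendix B. Network estimates

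We prove Lemma 2. Draw the new endpoints by rejection sampling. The first proposals define a model with independent uniform endpoints. It differs from ours in a number of edges that is bounded in probability as $N\to\infty$.

Alimohammadi, Işık and Saberi [18] proved that this model, with its shortcuts marked, converges locally in probability. In the limit, each lattice edge is rewired independently with probability $p$, and each vertex receives a Poisson$(pK/2)$ number of incoming shortcuts. Each shortcut is a bridge to a new copy of the lattice.

**(a)** The limiting degree is $K/2+\mathrm{Bin}(K/2,1-p)+\mathrm{Poi}(pK/2)$. The limiting number of shortcuts at a vertex is $\mathrm{Bin}(K/2,p)+\mathrm{Poi}(pK/2)$. The claims follow from Chernoff bounds and local convergence. Bounded binomial moments supply the uniform integrability.

**(b)** Whp no degree ever reaches $N/3$. Until that happens, a rewired edge lands in a given set of size $j$ with conditional probability at most $2j/N$. Such a set therefore spans at least $\eta Kj$ shortcuts with probability at most $(ej/(\eta N))^{\eta Kj}$.

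Take $\eta K\ge2$ and $\delta=\eta^2/(2e^3)$. The union bound over sets of size at most $\delta N$ gives
$$\sum_{j\le\delta N}\big(e^3j/(\eta^2N)\big)^j\to0 .$$
So whp every such set $S$ spans at most $\eta K|S|$ shortcuts. By repeatedly removing a vertex of least degree, we can orient these shortcuts with all out-degrees at most $2\eta K$.

Let $g\ge0$ be supported on such a set. On each oriented edge $x\to y$, use $2g(x)g(y)\le2g(x)^2+g(y)^2/2$. This gives
$$KN\mathcal E(g)\ge\sum_x\big(k_x\ell(x)/2-4\eta K\big)g(x)^2,$$
and hence $\pi(\ell g^2)\le2\mathcal E(g)+16\eta\|g\|^2$.

For general $f\ge0$, take $h=2\|f\|_1/\delta$ and $g=(f-h)_+$. The support of $g$ has at most $\delta N$ points. Also $\mathcal E(g)\le\mathcal E(f)$ and $f^2\le2g^2+2h^2$. This proves (b) after renaming $\eta$.

**(c)** Let $\mathsf A$ be the adjacency matrix of the shortcuts in the independent model, and let bars denote uniform averages. For $f,g\in\{\pm1\}^N$, the form $f^{\mathsf T}\mathsf Ag$ is a sum of $NK/2$ independent terms bounded by 2. Its mean is $pKN\bar f\bar g$.

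By Hoeffding's inequality, a deviation of $\eta KN$ has probability at most $2e^{-\eta^2KN/4}$. For large $K$, this permits a union bound over all $4^N$ pairs. Bilinearity extends the estimate to $|f|,|g|\le1$. For $|f|\le1$ we obtain
$$KN\mathcal E(f)\ge(f^2)^{\mathsf T}\mathsf A1-f^{\mathsf T}\mathsf Af-\eta KN\ge KN\big[p(\overline{f^2}-\bar f^2)-3\eta\big],$$
where the term $\eta KN$ absorbs the rejected edges. By (a), the uniform variance differs from $\operatorname{Var}f$ by $o(1)$. Renaming $\eta$ proves (c).

**(d)** Put $h_2=1$ and $h_n=(1-p)^nu_n$ for $n\ge3$. We claim that, for fixed $i,j$ with $n=i+j\ge2$,
$$\Big\|K\sum_zP^i(\cdot,z)P^j(\cdot,z)-h_n\Big\|=o(1). \tag{23}$$
By (1), the scaled sum is at most 2. So it suffices to prove convergence in probability at the root of the local limit.

The sum runs over closed walks of length $n$, each weighted by a product of $n$ inverse degrees. With probability tending to one, all degrees within distance $n$ are $(1+o(1))K$. This settles $n=2$.

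For $n\ge3$, closed walks that repeat an intermediate vertex or return early to the root number $O(K^{n-2})$. These include all closed walks that cross a bridge. The unrewired lattice has $(u_n+o(1))K^{n-1}$ rooted oriented $n$-cycles, by a Riemann sum. Each is retained with probability $(1-p)^n$, and each shares an edge with $O(K^{n-2})$ others. Chebyshev's inequality proves (23).

Expanding $Q_v$ in powers of $P$ now gives $\|KW_v-\omega(v)\|=o(1)$, uniformly for bounded $v$, where
$$\omega(v)=2e^{-2v}\sum_{n\ge0}\frac{(2v)^n}{n!}h_{n+2},\qquad\int_0^\infty\omega=\sum_{n\ge2}h_n=\mathcal L(p).$$

It remains to control large $v$. Put $f_v^z(y)=(PQ_v)(z,y)/\pi(y)$ and $r(v)=\sum_z\pi(z)^2\|f_v^z\|^2$. Reversibility gives
$$\pi(W_v)=2\lambda^2e^{2(\lambda-1)v}r(v),\qquad r(0)\le2/K,\qquad f_v^z\le\frac2{K\pi(z)} .$$
Let $Z=\{\ell<p/2\}$. Since $\|f_v^z\|_1=1$, part (b) with $\eta=p/4$ yields
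$$\partial_v\|f_v^z\|^2=-2\lambda\mathcal E(f_v^z)\le-c\|f_v^z\|^2+C\,\frac{(PQ_v)(z,Z)}{K\pi(z)}+C .$$
Multiply by $\pi(z)^2$ and sum over $z$. Then $r'\le-cr+C\pi(Z)/K+C/N$. By (a), for large $N$,
$$Kr(v)\le C(e^{-cv}+e^{-cK}).$$
Combining this with the uniform bound on $W_v$ gives
$$\|KW_v\|^2\le Ce^{4\Theta v/K}(e^{-cv}+e^{-cK}).$$
Therefore $\int_{v_0}^{K\log^2K}\|KW_v\|\,dv\le Ce^{-cv_0/4}+o(1)$. Letting $v_0\to\infty$ proves (d). ∎
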